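\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\def\Proof{\noindent{\bf Proof.\ \ }}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Perfect Phylogeny on Five and Six State Characters]{How Far the Four Gamete Condition Extends: Perfect Phylogeny on Five and Six State Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the numbers of states for which the existence of a perfect phylogeny can be decided by examining a bounded number of characters at a time. Such a test was known to exist for two and three states, and not to exist for eight or more. Our main result is that it exists if and only if there are at most five states. In particular, four state and five state inputs have finitely many minimal obstructions, and their character removal problem is fixed parameter tractable. For six states we construct minimal obstruction sets with arbitrarily many characters.
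\end{abstract}

\maketitle

\section{Introduction}

An evolutionary tree for a set of taxa is a \emph{perfect phylogeny} if each state of each character arises on it only once. When the data admit no such tree, one would like a small set of characters that is responsible. For binary data, two characters always suffice.

\begin{theorem}[Four Gamete Condition \cite{EJM76,Me83}]
A set of binary characters admits a perfect phylogeny if and only if each pair of them does.
\end{theorem}

Fitch \cite{F75} showed that pairs do not suffice for three states. Lam, Gusfield and Sridhar proved that triples do.

\begin{theorem}[\cite{LGS09}]
A set of characters with at most three states each admits a perfect phylogeny if and only if every subset of at most three characters does.
\end{theorem}

Let $f(r)$ be the least number, if there is one, such that a set of characters with at most $r$ states admits a perfect phylogeny whenever all its subsets of size at most $f(r)$ do. Thus $f(2)=2$ and $f(3)=3$. The examples of Meacham \cite{Me83} give $f(r)\ge r$, and equality was conjectured in \cite{LGS09}. Habib and To \cite{HT11} refuted this by showing $f(4)\ge5$, and Shutters, Vakati and Fern\'andez-Baca \cite{SVF12} proved $f(r)\ge\lfloor r/2\rfloor\lceil r/2\rceil+1$. The weaker assertion that $f(r)$ exists is called the \emph{local obstructions conjecture}. Van Iersel, Jones and Kelk \cite{IJK19} disproved it for $r\ge8$. They left open the cases $r=4,5,6,7$, the first of which is that of DNA sequences without gaps.

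We settle all four cases, by
\begin{enumerate}
\item proving a gluing theorem for pairs of perfect phylogenies on five state characters (Section \ref{sec:glue}),
\item deducing that $f(4)$ and $f(5)$ exist (Section \ref{sec:test}), and
\item showing that $f(r)$ does not exist for $r\ge6$ (Section \ref{sec:six}).
\end{enumerate}
Section \ref{sec:conflict} gives the consequences for obstruction sets and character removal. Our upper bound comes from Ramsey's theorem and is very large; we do not determine the values of $f(4)$ and $f(5)$.

\section{Perfect Phylogenies and Legal Sets}

An \emph{input} is a finite set $X$ of taxa together with a set of \emph{characters}. Each character is a partition of $X$, whose parts are its \emph{states}. In an \emph{$r$ state} input, every character has at most $r$ states. A \emph{tree on $X$} is an unrooted binary tree $T$ with leaf set $X$, and $T[S]$ denotes its smallest subtree containing $S$. A character is \emph{convex} on $T$ if its states $S$ have pairwise disjoint subtrees $T[S]$. The tree is a \emph{perfect phylogeny} if every character is convex on it.

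Allowing arbitrary degrees, unlabeled leaves, or taxa at internal vertices does not change which inputs admit a perfect phylogeny. A perfect phylogeny $T$ restricts to a perfect phylogeny $T|X'$ on each $X'\subseteq X$; see \cite{SS03}.

A \emph{clade} of $T$ is the set of taxa on one side of an edge. The complement of a clade is a clade, and
\begin{equation}\tag{N}
\text{two clades of $T$ that avoid a common taxon are nested or disjoint.}
\end{equation}
The \emph{projection} of a taxon onto a path of $T$ is the vertex of the path nearest to it.

\begin{definition}
A set \emph{crosses} $W\subseteq X$ if it meets both $W$ and $X\sm W$. The set $W$ is \emph{legal} if each character has at most one state crossing it. It is \emph{solvable} if it is the leaf set of a rooted binary tree in which the leaves below each vertex form a legal set.
\end{definition}

These notions and the next lemma are in essence those behind the algorithms of Agarwala and Fern\'andez-Baca \cite{AF94} and Kannan and Warnow \cite{KW97}.

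\begin{lemma}\label{lem:legal}
A tree is a perfect phylogeny if and only if all its clades are legal. Hence a perfect phylogeny exists if some set and its complement are both solvable.
\end{lemma}

\Proof A state $S$ crosses a clade exactly when $T[S]$ contains the corresponding edge. If the subtrees of two disjoint states share a vertex, each uses two of the three edges there, so they share an edge. For the last assertion, join the two roots. \qed

\medskip

Suppose a character is convex on $T$. Extend the subtrees $T[S]$ to a partition of the vertices of $T$ into connected parts, one for each state, and contract each part. The result is a \emph{state tree}, whose vertices are the states. A \emph{branch at $S$} is the union of the states in one component of the state tree with $S$ deleted.

\begin{observation}\label{obs:branch}
Every branch is a clade of $T$. If the state $S$ crosses a clade $W$, then every branch at $S$ is contained in $W$ or disjoint from $W$.
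\end{observation}

Indeed, the edge defining $W$ then lies in $T[S]$. We can now state our main result.

\begin{theorem}\label{thm:main}
The number $f(r)$ exists if and only if $r\le5$. More precisely:
\begin{enumerate}
\item[(a)] There is a constant $n_0$ such that every five state input with no perfect phylogeny has a set of at most $n_0$ taxa and a set of at most $2^{n_0}$ characters whose restrictions to those taxa have no perfect phylogeny.
\item[(b)] For each $n\ge1$ there is a six state input with $3n+3$ taxa and $2n+2$ characters that has no perfect phylogeny, although every proper subset of its characters has one.
\end{enumerate}
\end{theorem}

To prove (a), we take a very large obstruction and delete one taxon in two different ways. We show that the resulting trees can be made to arrange the taxa in roughly the same order along a long path, with the deleted taxa at opposite ends. We then combine the correct end of one tree with the correct end of the other. This last step is where the number five is essential, and we treat it first.

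\section{Structure of Pairs of Perfect Phylogenies on Five States}\label{sec:glue}

\begin{definition}
Fix positive integers $d,N$, two taxa $\ell,\rho$, and a \emph{position} function $\pi:X\to[0,N]$ taking a value in every closed subinterval of length $d$. A tree on $X$ is \emph{aligned} if
\begin{enumerate}
\item[(A1)] $|\pi(u)-\pi(v)|\le d$ whenever $u,v$ lie in a clade avoiding both $\ell$ and $\rho$;
\item[(A2)] $\pi(u)\le\pi(v)+d$ whenever some clade contains $\ell,u$ and avoids $\rho,v$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:glue}
Let $N$ be sufficiently large in terms of $d$, and let $T_1,T_2$ be aligned perfect phylogenies for a five state input. Let $A\ni\ell$ be a clade of $T_1$ on which $\pi\le d$, and let $B\ni\rho$ be a clade of $T_2$ on which $\pi\ge N-d$. Then some perfect phylogeny has both $A$ and $B$ as clades.
\end{theorem}

Throughout this section we consider a counterexample. The situation has a \emph{mirror symmetry}, which exchanges $(T_1,A,\ell)$ with $(T_2,B,\rho)$ and replaces $\pi$ by $N-\pi$. We write $O(d)$ for a quantity bounded by an absolute constant times $d$.

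\subsection{Reducing the Trees}

For a nonempty $W\subsetneq X$, let $\delta_k(W)$ be the least number of clades of $T_k$ that partition $X\sm W$. Put $\delta=\delta_1+\delta_2$. Thus $\delta(W)=2$ exactly when $W$ is a common clade of the two trees.

\begin{lemma}\label{lem:middle}
After replacing $d$ by $3d$, we may assume that $\delta(W)\ge4$ for every $W\subseteq X\sm(A\cup B)$ with $|W|\ge2$.
\end{lemma}

\Proof Among the pairs satisfying the hypotheses, choose $T_1,T_2$ with the most common clades. We claim that every $W\subseteq X\sm(A\cup B)$ with $\delta(W)\le3$ is a common clade. Otherwise, by symmetry, $W$ is a clade of $T_2$ only, and $X\sm W$ is the disjoint union of two clades $V,V'$ of $T_1$. Join the rooted subtrees of $T_1$ on $V$ and $V'$, and that of $T_2$ on $W$, to a new vertex. Every clade of the new tree is a clade of $T_1$ or $T_2$, so it is an aligned perfect phylogeny.

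An edge of $T_1$ that is discarded either has one side contained in $W$, or separates $V$ from $V'$ and has taxa of $W$ on both sides. The edge defining $A$ is of neither kind. Common clades of the first kind are restored by the subtree of $T_2$, and there are no common clades of the second kind because $W$ is a clade of $T_2$. Replacing $T_1$ by the new tree therefore keeps $A$ and all common clades, and gains $W$. This proves the claim.

By (N), the maximal common clades avoiding $A\cup B$ are disjoint. Contract each such clade $W$ to a single taxon, with the position of any member of $W$. In each character, discard the states contained in $W$ and put the new taxon in the state crossing $W$, or in a state of its own if there is none. The number of states does not increase, and a set of new taxa is legal exactly when the corresponding set of old taxa is legal. The hypotheses hold with $3d$ in place of $d$. We still have a counterexample, since the contracted subtrees can be put back into any perfect phylogeny. The claim now gives the lemma. \qed

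\medskip

For $s<N/2-d$, a \emph{left set of radius $s$} is a set containing all taxa with $\pi<N/2-s$ and none with $\pi>N/2+s$. Its complement is a \emph{right set of radius $s$}. A \emph{middle set of radius $s$} is a set on which $|\pi-N/2|\le s$. Left sets contain $A$ and avoid $B$, and middle sets avoid both. A \emph{left} or \emph{right clade} is a clade that is a left or right set.

\begin{observation}\label{obs:cut}
For $3d\le m\le N-3d$, each of $T_1,T_2$ has a clade that contains all taxa with $\pi>m+3d$, contains none with $\pi<m-3d$, and is crossed by the set of taxa with $|\pi-m|\le2d$.
\end{observation}

To see this, take taxa with positions in $[m-2d,m-d]$ and $[m+d,m+2d]$. By (A1), an edge of the path from $\ell$ to $\rho$ separates them. Apply (A2) to this edge.

For the rest of the section, \emph{solvable} refers to the input enlarged by the characters $A\,|\,X\sm A$ and $B\,|\,X\sm B$. The enlarged input has no perfect phylogeny.

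\begin{lemma}\label{lem:unsolvable}
A right clade of $T_1$, or a left clade of $T_2$, is not solvable. It cannot be partitioned into at most two clades of the other tree.
\end{lemma}

\Proof Clades of $T_1$ avoiding $B$ are solvable, and so are clades of $T_2$ avoiding $A$. A right clade of $T_1$ thus has a solvable complement. So it is legal, and it is not solvable by Lemma \ref{lem:legal}. The second assertion follows because a legal disjoint union of two solvable sets is solvable. Left clades of $T_2$ are symmetric. \qed

\subsection{Blockers}

\begin{definition}
Let $Y$ be a right clade of $T_1$, and let $t=\min\pi(Y)$. A \emph{blocker} for $Y$ is a partition of $X$ into at most five states, convex on both trees, together with states $L,S,Q,R$ and a clade $Z$ of $T_2$ such that
\begin{enumerate}
\item[(B1)] $S\subseteq Z$ and $S$ crosses $Y$; $Q\subseteq Y$ and $Q$ crosses $Z$; and $L$ avoids $Y\cup Z$;
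\item[(B2)] $L$ contains all taxa with $\pi<t-100d$, and $R$ contains all taxa with $\pi>t+100d$.
\end{enumerate}
\end{definition}

A blocker need not be an input character. The states $L,S,Q$ are distinct, but $R$ may equal $S$ or $Q$. If $Y$ has radius $s\le N/3$, then $L$ is a left set, $R$ is a right set, and all other states are middle sets, each of radius $s+O(d)$. In particular $\ell\notin Z$. For each blocker we fix state trees $\tau_1,\tau_2$ in $T_1,T_2$, and we write $M=X\sm Y$.

\begin{lemma}\label{lem:blocker}
Every right clade $Y$ of $T_1$ of radius at most $N/3$ has a blocker.
\end{lemma}

\Proof Root $T_2$ at $\ell$ and restrict it to $Y$. The leaves below any vertex form a set $Y\cap Z$, where $Z$ is a clade of $T_2$ avoiding $\ell$. This set avoids $A$, and is nested with or disjoint from $B$, so it is legal for the two added characters. Since $Y$ is not solvable, some such $Y\cap Z$ is crossed by two states of an original character. Each of the two crosses $Y$ or $Z$, and each of $Y,Z$ is crossed by at most one state. We may therefore name them $S$ and $Q$ as in (B1). No other state crosses $Y$ or $Z$, so $X\sm(Y\cup Z)$ is a union of states.

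We obtain (B2) by merging states. Note that $Z$ meets both $Y$ and $M$, and does not contain $Y$. Use (A2) for $Y$, and use (A1) or (A2) for $Z$ according as $\rho\notin Z$ or $\rho\in Z$. We find that the taxa with $\pi<t-d$ avoid $Y\cup Z$, and that the taxa with $\pi>t+2d$ all lie in $Y$ and on the same side of $Z$.

There are at most four edges of $T_1$ whose deletion separates the states. By (A1) and (A2), each of them has an interval of length $d$ such that it separates no two taxa that are both below, or both above, that interval. Choose an interval $[m-3d,m+3d]\subseteq[t+3d,t+100d]$ avoiding these intervals. All taxa with positions in it belong to one state $R$. Let $V_1,V_2$ be the clades of $T_1,T_2$ given by Observation \ref{obs:cut}. Then $R$ crosses both, and $R\cup V_1=R\cup V_2$. Merging $R$ with all the states inside $V_1$ thus preserves convexity on both trees.

Since $V_1$ lies in $Y$ and on one side of $Z$, neither $S$ nor $Q$ lies inside $V_1$. For the same reason, their properties in (B1) survive if one of them is $R$. The same merging operation in $[t-100d,t-3d]$ produces $L$. \qed

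\medskip

Next we extend Lemma \ref{lem:middle} to left and right sets.

\begin{lemma}\label{lem:side}
Every left or right set $W$ of radius at most $N/4$ has $\delta(W)\ge4$.
\end{lemma}

\Proof Call $(H,D)$ a \emph{junction} if $H\ni\ell$ and $D$ are disjoint clades of $T_2$, and $H\cup D$ is a clade of $T_1$ avoiding $\rho$. Suppose $\delta(W)\le3$. By Lemma \ref{lem:unsolvable} and mirror symmetry, we may assume that $W$ is a right clade of $T_1$ and that $X\sm W=H\cup D$ for a junction $(H,D)$.

By (A1), the positions in $D$ differ by at most $d$. So $H$ contains a taxon with position in $[N/4-4d,N/4)$, and by (A2) it is a left set of radius $N/4+5d$. Hence $D$ is a middle set of that radius. Every junction used below has the same $H$, and its second member has positions within $d$ of those in $D$. All the radii involved are therefore $N/4+O(d)$.

For any such junction, take a blocker for $Y=X\sm(H\cup D)$. The clade $Z$ meets $Y$ without containing it, so $Z\subseteq X\sm H$ by (N). It also meets $M$, so $D\subseteq Z$ by (N). Thus $H=X\sm(Y\cup Z)$, the state $S$ crosses $D$, and every other state lies inside $H$, $D$ or $Y$. We claim:
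\begin{quote}
$(*)$ If $Q$ is the only state inside $Y$, then $Q$ is a clade of $T_1$, $D\cup S$ is a clade of $T_2$, and $Q=R$.
\end{quote}
Indeed, Observation \ref{obs:branch} applied to $Y$ shows that $Q$ is a branch at $S$ in $\tau_1$. Applied to $Z$, it shows that the branch at $Q$ containing $S$ in $\tau_2$ lies in $D\cup S$. Applied to $D$, it shows that this branch contains every state inside $D$, and so equals $D\cup S$. Hence $\delta(Q)\le3$. Since $|Q|\ge2$, Lemma \ref{lem:middle} shows that $Q$ is not a middle set, so $Q=R$.

\smallskip
\noindent{\bf Case I.} $|D|=1$. The branches at $S$ in $\tau_1$ that lie in $M$ partition $H$. By Lemma \ref{lem:unsolvable} there are at least three of them. As there are at most five states, $H$ is partitioned into exactly three clades of $T_1$, and $Q$ is the only state inside $Y$.

Since $D$ is a single taxon, $(Y,D)$ is a junction in the mirror image. By the same argument, $Y$ is partitioned into three clades of $T_2$. By $(*)$, the state $S=D\cup S$ is a clade of $T_2$. By (N), each of the three clades is contained in $S$ or disjoint from it, and at least one is contained in $S$. Thus $Q=Y\sm S$ is partitioned into at most two clades of $T_2$. But $Q$ is a right clade of $T_1$ by $(*)$, contradicting Lemma \ref{lem:unsolvable}.

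\smallskip
\noindent{\bf Case II.} $|D|\ge2$. Keeping $H$ fixed, enlarge $D$ until it is maximal among junctions. Then at least two states lie inside $Y$, for otherwise $(H,D\cup S)$ is a larger junction by $(*)$. So at most two states lie inside $M$, and they make up the branches at $S$ in $\tau_1$ that lie in $M$.

The set $H$ is a union of such states, but it cannot be partitioned into at most two clades of $T_1$. The only possibility is a single branch consisting of two states, $H$ and some $U\subseteq D$, with $U$ a leaf of $\tau_1$. As $U$ is the only state inside $D$, it is also a branch at $S$ in $\tau_2$. Hence $\delta(U)=2$, and $|U|=1$ by Lemma \ref{lem:middle}. Now $(H,U)$ is a junction, which Case I excludes. \qed

\begin{lemma}\label{lem:shape}
A blocker for a clade of radius at most $N/5$ has exactly five states $L,S,Q,\{u\},\{v\}$, and $R\in\{S,Q\}$. The tree $\tau_1$ contains the path $L-S-Q$, and $\tau_2$ contains the path $L-Q-S$. The two singletons are leaves of both state trees, and they can be named so that
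\begin{enumerate}
\item $u$ is adjacent to $L$ in one state tree and to $S$ in the other;
\item $v$ is adjacent to $L$ in one state tree and to $Q$ in the other.
\end{enumerate}
\end{lemma}

\Proof The degrees of a state $W$ in $\tau_1$ and $\tau_2$ sum to at least $\delta(W)$. By Lemmas \ref{lem:middle} and \ref{lem:side}, this is at least four unless $W$ is a singleton. None of $L,S,Q,R$ is a singleton. If there are $k$ states, then
\[
12+2(k-3)\le4(k-1).
\]
So $k=5$ and equality holds. Each of $L,S,Q$ has degree sum four, and the other two states are singletons and are leaves of both trees. The two paths follow from (B1) and Observation \ref{obs:branch}.

Of the four edges at the singletons, two must then go to $L$, one to $S$ and one to $Q$. If the same singleton were adjacent to $L$ in both trees, its union with $L$ would be a common clade, contrary to Lemma \ref{lem:side}. \qed

\subsection{Passing from One Blocker to the Next}

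For a blocker as in Lemma \ref{lem:shape}, let $\widehat S$ be the branch at $Q$ containing $S$ in $\tau_2$. Thus $\widehat S$ is $S$ or $S\cup\{u\}$. Let $M_0$ be the branch at $S$ containing $L$ in $\tau_1$. We use two facts.
\begin{enumerate}
\item[(F1)] A clade of $T_2$ that avoids $\ell$ and contains $Q$ also contains $S$.
\item[(F2)] $M_0\subsetneq M$ and $S\cap M\subseteq M\sm M_0\subseteq S\cup\{u\}$.
\end{enumerate}
The first holds because such a clade contains $Z$, by (N). The second is read off from $\tau_1$. Note also that the clades of $T_1$ containing $\ell$ and avoiding $\rho$ form a chain. The difference of two consecutive members is a maximal clade avoiding $\ell$ and $\rho$. Stars will denote the objects belonging to a second blocker.

\begin{lemma}\label{lem:RS}
Suppose a blocker for a clade of radius $s\le N/6$ has $R=S$. Then $u\notin M$. Moreover, some right clade $Y^*$ of $T_1$ of radius $s+O(d)$ has a blocker with $u^*\in M^*$.
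\end{lemma}

\Proof Let $M^*$ be the first member of the chain that contains $M\cup Q\cup\{u,v\}$, and let $P$ be its difference from the preceding member. Then $P$ avoids $M$ and meets $Q\cup\{u,v\}$. By (A1) and (A2), $Y^*=X\sm M^*$ has radius $s+O(d)$.

The branch at $S$ containing $Q$ in $\tau_1$ avoids $\ell$ and $\rho$, so it lies in $P$ if it meets $P$. The taxon $v$ lies in this branch or in $M$. Therefore $Q\subseteq P$ or $u\in P$.

Take a blocker for $Y^*$. Since $Q^*\subseteq Y^*\subseteq S\subseteq\widehat S$, (F1) gives $S^*\subseteq\widehat S$. By (F2),
\[
P\subseteq M^*\sm M_0^*\subseteq\widehat S\cup\{u^*\}.
\]
The state $Q$ has at least two taxa and avoids $\widehat S$, so $Q\not\subseteq P$. Hence $u\in P$, and $u\notin M$. It follows that $u$ is not adjacent to $L$ in $\tau_1$. It is then adjacent to $L$ in $\tau_2$, so $u\notin\widehat S$. We conclude that $u^*=u\in M^*$. \qed

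\begin{lemma}\label{lem:RQ}
Suppose a blocker for a clade of radius $s\le N/6$ has $R=Q$. Then some right clade $Y^*$ of $T_1$ of radius $s+O(d)$ has a blocker with $u^*\in M^*$ and $\widehat S^*\supsetneq\widehat S$.
\end{lemma}

\Proof Let $Y^*$ be the branch at $S$ containing $Q$ in $\tau_1$, and take a blocker for it. Let $D$ be the complement of the branch at $Q$ containing $L$ in $\tau_2$. By Lemma \ref{lem:shape}, one of the following holds:
\begin{enumerate}
\item[(i)] $Y^*=Q\cup\{v\}$ and $D=Q\cup\widehat S$;
\item[(ii)] $Y^*=Q$, $D=Q\cup\widehat S\cup\{v\}$, and $v\in M_0$.
\end{enumerate}

We first show $S^*\subseteq D$. If $Q^*\subseteq D$, this is (F1). Otherwise (i) holds, $v\in Q^*$, and $Q^*$ crosses $D$. Then $S^*$ does not cross $D$, and it meets $Y^*\sm\{v\}\subseteq D$, so again $S^*\subseteq D$. In particular $S^*\cap M^*\subseteq\widehat S\cup\{v\}$.

Next, $S^*$ meets $\widehat S$. Otherwise $S^*\cap M^*=\{v\}$ and (ii) holds. Since $v\in M_0\sm M_0^*$, the chain property gives $M_0^*\subseteq M_0$. By (F2), $S\subseteq M^*\sm M_0^*\subseteq\{v,u^*\}$, which is impossible because $|S|\ge2$ and $v\notin S$. Since $S^*$ also meets $Y^*$, it crosses $\widehat S$. By (N), $\widehat S^*\supsetneq\widehat S$.

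Finally, suppose $u^*\notin M^*$. Every branch at $S^*$ in $\tau_2^*$ contains $\ell$ or equals $\{u^*\}$, so none lies inside $\widehat S$. By Observation \ref{obs:branch}, $\widehat S\subseteq S^*$. By (F2), the set $M^*\sm M_0^*=S^*\cap M^*$ is therefore $\widehat S$ or $\widehat S\cup\{v\}$. In the first case $X\sm\widehat S=M_0^*\cup Y^*$, so $\delta(\widehat S)\le3$, contrary to Lemma \ref{lem:middle}. In the second case (ii) holds and $M_0^*=X\sm D$ is a common clade, contrary to Lemma \ref{lem:side}. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{thm:glue}.} By Observation \ref{obs:cut} and Lemma \ref{lem:blocker}, some clade of radius $O(d)$ has a blocker. The first assertion of Lemma \ref{lem:RS} shows that a blocker with $u\in M$ has $R=Q$. By the second assertion, we may start from a blocker with $R=Q$.

Applying Lemma \ref{lem:RQ} repeatedly gives blockers with $R=Q$ whose clades $\widehat S$ strictly increase. Each of these clades avoids $\ell$ and $\rho$ and contains the first one. By (A1), they are all middle sets of one radius $O(d)$. Each crosses its own $Y$, so by (A2) the clades $Y$ also have radius $O(d)$, independently of the number of steps. The process therefore never stops, which is impossible since $X$ is finite. \qed

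\section{The Bounded Subset Test}\label{sec:test}

We now prove Theorem \ref{thm:main}(a). Consider a five state input on $X$ with no perfect phylogeny, such that $X\sm\{w\}$ has a perfect phylogeny $T_w$ for every $w\in X$. Our goal is to bound $|X|$.

\begin{lemma}\label{lem:helly}
There do not exist a nonempty $K\subset X$ and a taxon $w\notin K$ such that any two states crossing $K$, of any characters, share a taxon outside $K\cup\{w\}$.
\end{lemma}

\Proof Suppose they exist, and choose $z\in K$. Each character has at most one state crossing $K$. In each of $T_w$ and $T_z$, the subtrees of the crossing states meet pairwise. By the Helly property for subtrees, they have a common vertex. Join these two vertices by an edge, and keep the labels of $K$ in $T_w$ and those of $X\sm K$ in $T_z$. Give each crossing state its two subtrees and the new edge. Give every other state its subtree on the side where its labels are kept. The states of each character receive disjoint subtrees, so $X$ has a perfect phylogeny, a contradiction. \qed

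\subsection{Ordering the Taxa}

Fix $N\ge1000$ large enough for Theorem \ref{thm:glue} with $d=601$, and order $X$ arbitrarily. On four taxa $a<b<c<e$, a tree induces one of the patterns $ab|ce$, $ac|be$, $ae|bc$. Color each set of five taxa by recording, for each member $w$ in order, the pattern of $T_w$ on the other four. There are $3^5$ colors. By Ramsey's theorem \cite{R30}, there is a constant $n_0$ such that $|X|>n_0$ implies the existence of taxa
\[
x_0<x_1<\dots<x_{N+1}
\]
all of whose five element subsets have the same color. Assume $|X|>n_0$. Call these taxa \emph{marks}, and call $x_1,\dots,x_N$ \emph{inner marks}. Write $T^j=T_{x_j}$, and say that $T^j$ is \emph{ordered} if it induces the first pattern on every four of its marks.

The trees $T^0$ and $T^{N+1}$ are ordered. Indeed, each induces a single pattern on all quadruples of its marks. A binary tree on five leaves has two pairs of sibling leaves, and each pair is together in every quadruple containing it. The second pattern permits no such pair, and the third permits only the pair formed by the first and last leaves.

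In an ordered $T^j$, project all taxa onto the path from its first mark to its last. The marks have distinct projections, in the order of their indices. For $z\ne x_j$, let $\pi_j(z)$ be the largest $i\ne j$ such that the projection of $x_i$ is at or before that of $z$. Then $\pi_j(x_i)=i$, and the following hold for taxa other than $x_j$.
\begin{enumerate}
\item[(P1)] For each $i$, at most one state of a character contains both a taxon with $\pi_j\le i$ and a taxon with $\pi_j>i$.
\item[(P2)] A state containing $u$ and $v$ contains all but at most four of the marks $x_i$ with $i\ne j$ and $\pi_j(u)<i<\pi_j(v)$.
\end{enumerate}
Here (P1) holds because $\{\pi_j\le i\}$ is a clade whenever it is nonempty and proper. By (P1), each of the other states of the character contains at most one of the marks in (P2), which gives (P2).

\begin{lemma}
Every $T^j$ is ordered.
\end{lemma}

\Proof \noindent{\bf Case I.} Some character has two states that each contain three inner marks. By (P1) for $T^0$, these marks can be named $a<a'<a''<b<b'<b''$, with the first three in one state. Then $T_{a'}$ induces $aa''|bb'$, $T_{a''}$ induces $aa'|bb'$, and $T_{b'}$ induces $aa'|bb''$. So the three middle entries of the common color are also the first pattern, as required.

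\smallskip
\noindent{\bf Case II.} Otherwise, every character $\chi$ has a state $S_\chi$ containing all but at most eight inner marks. Let $m=\lfloor N/2\rfloor$. For $j\in\{0,N+1\}$, let $K_j$ be the set of taxa with the same projection as $x_m$ in $T^j$. This projection lies in the subtree of $S_\chi$. Any other state of $\chi$ that meets $K=K_0\cap K_{N+1}$ is thus contained in
\[
(K_0\cup\{x_0\})\cap(K_{N+1}\cup\{x_{N+1}\})=K.
\]
So only the states $S_\chi$ cross $K$. The only mark in $K$ is $x_m$, and any two of the $S_\chi$ share another inner mark. This contradicts Lemma \ref{lem:helly} with $w=x_0$. \qed

\subsection{Comparing Positions}

Call a state \emph{heavy} if it contains at least three marks, and \emph{light} otherwise. Let $G$ be the graph on $X$ in which two taxa are adjacent when they share a light state.
\begin{enumerate}
\item[(P3)] If $u,v\ne x_j$ are adjacent in $G$, then $|\pi_j(u)-\pi_j(v)|\le8$.
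\item[(P4)] If a heavy state contains $u\ne x_k$, then for every $j$ it contains a mark $x_i$ with $i\notin\{j,k\}$ and $|i-\pi_k(u)|\le8$.
\end{enumerate}
For (P3), at most $4+1+2$ integers lie strictly between the two positions, by (P2). For (P4), choose a mark $x_i$ of the state with $i\notin\{j,k\}$ nearest to $\pi_k(u)$. By (P2), at most $4+2$ integers lie strictly between $i$ and $\pi_k(u)$.

\begin{lemma}\label{lem:box}
Let $K$ be a connected set in $G-\{x_j,x_k\}$, and suppose $z\in K$ has $|\pi_j(z)-\pi_k(z)|\ge300$. Then on $K$, each of $\pi_j$ and $\pi_k$ stays within $80$ of its value at $z$.
\end{lemma}

\Proof Otherwise follow a path from $z$ up to the first vertex where the conclusion fails, say for $\pi_j$. By (P3), both functions stay within $88$ of their values at $z$ along this path. The minimum $a$ and maximum $b$ of $\pi_j$ on the path satisfy $b-a>80$. We assume $\pi_j(z)<\pi_k(z)$; the other case is the same with the order reversed.

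Some edge of the path joins a vertex with $\pi_j=b$ to a vertex with $\pi_j<b$. Let $\chi$ be a character with a light state containing both. Suppose a vertex of the path with $\pi_j<b$ lies in a heavy state of $\chi$. By (P4), that state contains a mark $x_i$ with $i\ne j$ and $i\ge\pi_k(z)-96>b$. Together with the light state, this contradicts (P1) at $b-1$.

Hence all vertices of the path with $\pi_j<b$ lie in light states of $\chi$. By (P3), the path has a vertex with $\pi_j$ in each of the six intervals $[a+16h-7,\,a+16h]$, $0\le h\le5$. These six positions are less than $b$ and differ pairwise by at least nine. By (P3) again, $\chi$ has six different states, a contradiction. \qed

\medskip

Write $x=x_0$, $y=x_{N+1}$, $\pi=\pi_{N+1}$ and $\pi'=\pi_0$. Call a component $K$ of $G-\{x,y\}$ \emph{displaced} if it contains a taxon $z$ with $|\pi(z)-\pi'(z)|\ge300$. By Lemma \ref{lem:box}, such a component contains no marks. By the same lemma and (P3), we have $\pi\le168$ on $K$ if $K$ has a neighbor of $x$, and $\pi'\ge N-167$ on $K$ if $K$ has a neighbor of $y$.

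\begin{lemma}\label{lem:displaced}
The taxa $x$ and $y$ are not adjacent in $G$, and each displaced component is adjacent to exactly one of them.
\end{lemma}

\Proof Let $m=\lfloor N/2\rfloor$. The first assertion follows from (P3) for $T^m$. Let $K$ be displaced, with $z$ as above.

If $K$ is adjacent to neither $x$ nor $y$, every state crossing $K$ is heavy. By (P4) and Lemma \ref{lem:box}, such a state contains an inner mark with index within $88$ of $\pi(z)$, and another with index within $88$ of $\pi'(z)$. More than $100$ indices lie between $\pi(z)$ and $\pi'(z)$ at distance greater than $88$ from both. By (P2), the state contains all but four of the corresponding marks. Any two crossing states thus share an inner mark, contrary to Lemma \ref{lem:helly} with $w=x$.

If $K$ is adjacent to both, let $u\in K$ be a neighbor of $x$. Then $\pi_m(u)\le8$ and $\pi_0(u)\ge N-167$. The set $K\cup\{y\}$ is connected in $G-\{x_0,x_m\}$, so Lemma \ref{lem:box} gives $\pi_m(y)\le88$. But $\pi_m(y)=N+1$. \qed

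\medskip

\noindent{\bf Proof of Theorem \ref{thm:main}(a).} Let $E$ consist of $x$ and the displaced components adjacent to $x$. Define $E'$ in the same way from $y$. By Lemma \ref{lem:displaced}, these sets are disjoint and no edge of $G$ joins them. The set $X'=X\sm(E\cup E')$ contains all inner marks, and $|\pi-\pi'|<300$ on it. Define the disjoint sets
\[
A=\{z\in X':\pi(z)\le200\},\qquad B=\{z\in X':\pi'(z)>N-200\}.
\]
Since $\pi\le168$ on $E$ and $\pi'\ge N-167$ on $E'$, properties (P3) and (P4) give:
\begin{quote}
$(**)$ A state meeting $E$ is contained in $E$ or meets $A$. A state meeting $E'$ is contained in $E'$ or meets $B$.
\end{quote}

Let $T_1=T^{N+1}|X'$, $T_2=T^0|X'$, $\ell=x_1$ and $\rho=x_N$. By construction, $T_1$ satisfies (A1) and (A2) for $\pi$ with $d=1$, and $T_2$ does so for $\pi'$. Both trees are therefore aligned for $\pi$ with $d=601$. Theorem \ref{thm:glue} gives a perfect phylogeny $T$ on $X'$ having $A$ and $B$ as clades.

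The set $A\cup E$ is a clade of $T^{N+1}|(X\sm E')$, and $B\cup E'$ is a clade of $T^0|(X\sm E)$. Substitute the corresponding rooted subtrees for the subtrees of $T$ on $A$ and $B$. We check that every edge of the resulting tree on $X$ defines a legal set.

An edge of the first substituted subtree has a side $W\subseteq A\cup E$ that is legal in $X\sm E'$. By $(**)$, a state crossing $W$ still crosses it after $E'$ is deleted. So $W$ is legal in $X$. The second subtree is symmetric. Any other edge comes from $T$, and divides neither $A\cup E$ nor $B\cup E'$. By $(**)$, a state with taxa on both of its sides already has taxa of $X'$ on both sides, so this edge is legal too.

Thus $X$ has a perfect phylogeny, a contradiction, and $|X|\le n_0$. Now take any five state input with no perfect phylogeny, and pass to a minimal set of taxa with none. This set has at most $n_0$ members. For each of its illegal subsets, keep one character that makes it illegal. By Lemma \ref{lem:legal}, these at most $2^{n_0}$ characters have no perfect phylogeny. \qed

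\section{Construction of Six State Examples}\label{sec:six}

We follow the plan of the eight state construction in \cite{IJK19}. A chain of characters is convex on two different trees. A binary character at each end excludes one of the trees, and removing a link of the chain allows a passage from one tree to the other. Our trees and characters differ from those in \cite{IJK19}.

For $n\ge1$, let
\[
X=\{a_0\}\cup\{a_i,b_i,c_i:1\le i\le n\}\cup\{a_{n+1},b_{n+1}\}.
\]
Let $X_{<i}$ be the set of taxa with subscript less than $i$. Put $P_i=X_{<i}\cup\{a_i\}$ and $Q_i=X\sm X_{<i}$. The characters are $\omega=P_1\,|\,X\sm P_1$, $\omega'=Q_{n+1}\,|\,X\sm Q_{n+1}$, and, for $1\le i\le n$,
\begin{align*}
\alpha_i&=P_{i-1}\ \big|\ b_{i-1}\ \big|\ c_{i-1}\ \big|\ a_ib_i\ \big|\ a_{i+1}\ \big|\ \{c_i\}\cup(Q_{i+1}\sm\{a_{i+1}\}),\\
\beta_i&=X_{<i}\cup\{c_i\}\ \big|\ a_i\ \big|\ b_ia_{i+1}\ \big|\ b_{i+1}\ \big|\ c_{i+1}\ \big|\ Q_{i+2}.
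\end{align*}
The nonexistent taxa $b_0,c_0,c_{n+1}$ and the empty set $Q_{n+2}$ are omitted.

\begin{lemma}\label{lem:no}
These characters have no perfect phylogeny.
\end{lemma}

\Proof Suppose $T$ is one. Let $p(z)$ be the projection of $z$ onto the path from $a_0$ to $b_{n+1}$, and order this path from $a_0$. Convexity of $\omega$ gives $p(a_1)<p(b_1)$.

Suppose $p(a_i)<p(b_i)$ for some $1\le i\le n$. Then the subtree of the state $a_ib_i$ of $\alpha_i$ contains $p(b_i)$. The last state of $\alpha_i$ contains $c_i$, $b_{i+1}$ and $b_{n+1}$, so
\[
p(b_i)<p(c_i)\qquad\text{and}\qquad p(b_i)<p(b_{i+1}).
\]
The first state of $\beta_i$ contains $a_0$ and $c_i$, so its subtree contains $p(b_i)$. The path from $b_i$ to $a_{i+1}$ must avoid this vertex. Hence $p(a_{i+1})=p(b_i)<p(b_{i+1})$.

By induction, $p(a_{n+1})=p(b_n)$. This vertex lies on the path from $a_0$ to $b_n$ and on the path from $a_{n+1}$ to $b_{n+1}$, so $\omega'$ is not convex. \qed

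\begin{lemma}\label{lem:yes}
If any one character is removed, the rest have a perfect phylogeny.
\end{lemma}

\Proof Define rooted trees $\mathsf P_i$ on $P_i$ and $\mathsf Q_i$ on $Q_i$ by
\begin{align*}
\mathsf P_1&=(a_0,a_1),&\mathsf P_{i+1}&=((\mathsf P_i,(b_i,a_{i+1})),c_i),\\
\mathsf Q_{n+1}&=(a_{n+1},b_{n+1}),&\mathsf Q_i&=(c_i,((a_i,b_i),\mathsf Q_{i+1})).
\end{align*}
Singleton states can be ignored when checking convexity.

Join $b_{n+1}$ to the root of $\mathsf P_{n+1}$. In this tree, $P_1$ and the first and last states of each $\alpha_i$ are clades. For $\beta_i$, the state $b_ia_{i+1}$ is a clade, and the clade $P_{i+1}$ separates $X_{<i}\cup\{c_i\}$ from $Q_{i+2}$. So all characters except $\omega'$ are convex.

Next join $a_0$ to the root of $\mathsf Q_1$. In this tree, $Q_{n+1}$ and the states $X_{<i}\cup\{c_i\}$ and $Q_{i+2}$ of each $\beta_i$ are clades. For $\alpha_i$, the state $a_ib_i$ is a clade, and $Q_i$ separates the first state from the last. So all characters except $\omega$ are convex.

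Now fix $1\le i\le n$. The set $P_i$ lies in one state of $\omega'$, and $Q_{i+1}$ lies in one state of $\omega$. By the two trees above, both sets are solvable for the whole input. The remaining taxa are $b_i$ and $c_i$. Let $W$ be $P_i\cup\{b_i\}$ or $P_i\cup\{c_i\}$. If $j<i$, only the last state of $\alpha_j$ or $\beta_j$ can cross $W$, and if $j>i$, only the first can. The set $W$ is also legal for $\omega$ and $\omega'$. No state of $\alpha_i$ crosses $P_i\cup\{b_i\}$, and no state of $\beta_i$ crosses $P_i\cup\{c_i\}$. So when $\beta_i$ or $\alpha_i$ is removed, one choice of $W$ is legal. Then $W$ and $X\sm W$ are both solvable, and Lemma \ref{lem:legal} applies. \qed

\medskip

Lemmas \ref{lem:no} and \ref{lem:yes} prove Theorem \ref{thm:main}(b), which completes the proof of the main theorem.

\section{Conflict Hypergraphs for Five State Characters}\label{sec:conflict}

Regard an input as a matrix with a row for each taxon and a column for each character. We identify matrices that differ by reordering rows or columns, or by renaming the states within a column. Theorem \ref{thm:main} then has the following form.

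\begin{corollary}
The $r$ state inputs admitting a perfect phylogeny are characterized by finitely many forbidden submatrices if and only if $r\le5$.
\end{corollary}

The \emph{conflict hypergraph} of an input has the characters as vertices, and the minimal sets of characters with no perfect phylogeny as edges. The \emph{character removal problem} asks whether deleting at most $k$ characters leaves an input with a perfect phylogeny, that is, whether some set of at most $k$ vertices meets every edge. This approach was used in \cite{LGS09} for three states. For five states the edges still have bounded size, so it extends.

\begin{corollary}
For five state input, character removal is fixed parameter tractable in $k$. So is the problem of removing at most $k$ taxa.
\end{corollary}

\Proof For fixed $r$, the existence of a perfect phylogeny can be decided in polynomial time \cite{AF94}. If there is none, deleting characters greedily finds an edge of the conflict hypergraph. It has at most $f(5)$ members, one of which must be removed. Branching on this choice takes time $f(5)^k$ times a polynomial. For taxa the branching factor is $n_0$. \qed

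\section{Conclusion}

A test by subsets of bounded size exists for up to five states, including DNA data without gaps, and for no larger number of states. The remaining questions are quantitative. The bounds $f(4)\ge5$ \cite{HT11} and $f(5)\ge7$ \cite{SVF12} are far below the constant obtained here. It would be useful to find the exact values, and to list the minimal obstructions for four states as \cite{LGS09} does for three.

\end{document}
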